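# High-dimensional regression with missing data: The optimal sample size at every noise level and missing rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression when each covariate is missing independently with probability $\rho$ and the design covariance is unknown. Loh and Wainwright proved error bounds for a corrected Lasso in this problem, and later work identified the minimax rate when the signal is no stronger than the noise. For well-conditioned Gaussian designs, we determine up to universal constants the number of samples needed to reach a given $\ell_2$-error. The result covers every dimension, every sparsity $k\ge2$, every missing rate and every signal-to-noise ratio, including the noiseless case. We also give a gradient method for sub-Gaussian designs that runs in nearly linear time. It uses the optimal number of samples whenever the target error is below the noise level, and is always within a logarithmic factor of optimal. For $\rho\le1/k$ it attains the complete-data rate, however strong the signal.

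## 1. Introduction

A missing covariate does two kinds of damage in a regression. It removes information about its own coefficient, and its contribution to the response becomes noise for the other coefficients. The second effect grows with the signal, so the problem need not become easy when the observation noise vanishes.

Let the regression vector have dimension $p$, sparsity $k$ and Euclidean norm at most $B$. Let $\sigma$ be the noise level, and let each covariate be observed with probability $q=1-\rho$. Loh and Wainwright [8] replaced the sample moments in the Lasso by unbiased surrogates and showed that gradient descent solves the resulting nonconvex program to statistical accuracy. At a fixed noise level, their Theorems 1 and 2 and Corollary 2 give squared error of order $B^2k\log p/(q^4n)$ once $n\gtrsim k\log p/q^4$.

In this paper we find the optimal form of this guarantee. Theorem 1 gives matching upper and lower bounds on the sample size, and Theorem 2 gives an efficient algorithm. The algorithm has squared error at most of order

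$$
\Big(\frac{\sigma^2}{q}+\frac{\rho B^2}{q^2}\Big)\frac{k\log(ep/k)}{n}\qquad\text{once } n\gtrsim \frac{k\log(ep/k)}{q^2}. \tag{1.1}
$$

With $r_*=\min\{k,\lceil1/\rho\rceil\}$, it also has squared error at most of order

$$
\sigma^2\,\frac{k+r_*\log(ep/r_*)}{nq^k}\qquad\text{once } nq^k\gtrsim k+r_*\log(ep/r_*), \tag{1.2}
$$

whatever the value of $B$. Each bound is optimal in its own range, and Theorem 1 describes the transition between them. The upper bounds rest on surrogates built from the rows in which the largest estimated coefficients are all observed.

The closest earlier results are those of Wang, Wang, Balakrishnan and Singh [16] and of Risebrow and Berrett [12]. Wang et al. proved the upper bound $(\sigma^2/q+B^2/q^2)k\log p/n$ under conditions that include $n\gg k\log p/q^3$. Their lower bounds, which refine those of [9], contain a factor of the form $\min\{\sigma^2+\rho B^2,e^{c\rho k}\sigma^2\}$. They attribute its second term to rows that are complete on the support. Risebrow and Berrett proved that this upper bound is minimax when $B\lesssim\sigma$. The idea of perturbing the covariance together with the regression vector, which our lower bound uses, comes from these two papers.

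The first factor in (1.1) appears as a variance in [16]. It also appears in the error bounds of Wu, Liang and Shi [17], whose sample size condition is quadratic in $k$. Chandrasekher, El Alaoui and Montanari [5] obtained a $\rho B^2$ dependence by imputation, when the conditional means of the missing entries are known. Convex alternatives to the corrected Lasso are studied in [1, 6], and its stationary points in [10].

Section 2 describes the model, the surrogates and the algorithm. Section 3 states the results and Section 4 proves them. The concentration lemmas are proved in the Appendix.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, and $v_A$ for the vector that agrees with $v$ on $A$ and vanishes elsewhere. For $0\le r\le k$, the set $T_r(b)$ consists of the indices of the $k-r$ largest entries of $b$ in absolute value, with ties broken by index. We put

$$h_r=k+r\log(ep/r),\qquad h_0=k.$$

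The sequence $h_r$ increases and $h_r/r$ decreases. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are universal in the Gaussian model below and depend only on $K$ in the sub-Gaussian model. We use $1/0=\infty$ and $1/\infty=0$.

## 2. Background and problem setup

### 2.1. Observation model

Let $2\le k\le p$. The rows $i=1,\dots,n$ are i.i.d. and satisfy

$$y_i=\langle x_i,\beta^*\rangle+\varepsilon_i,\qquad \|\beta^*\|_0\le k,\quad\|\beta^*\|\le B,$$

where $\varepsilon_i$ is centered and independent of $x_i$. Each index belongs to the observed set $O_i$ with probability $q=1-\rho\in(0,1]$, independently of everything else. The complement of $O_i$ is $M_i$. We observe $y_i$, $O_i$ and $z_i=(x_i)_{O_i}$.

The matrices $X$ and $Z$ have rows $x_i$ and $z_i$. The set $S=T_0(\beta^*)$ has size $k$ and contains the support of $\beta^*$. The numbers $k,\rho,\sigma,B$ are known, and $\Sigma=\mathbb Ex_ix_i^T$ is unknown. We consider two models.

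(a) *Gaussian model.* Here $x_i\sim N(0,\Sigma)$ with $\frac12I\preceq\Sigma\preceq2I$, and $\varepsilon_i$ is Gaussian with variance at most $\sigma^2$.

(b) *Sub-Gaussian model.* For a known $K\ge1$, we have $\Sigma\succeq I/K$, $\|\varepsilon_i\|_{\psi_2}\le K\sigma$, and $\|\langle x_i,v\rangle\|_{\psi_2}\le K\|v\|$ for all $v$. Here $\|\xi\|_{\psi_2}=\inf\{t:\mathbb Ee^{\xi^2/t^2}\le2\}$, so that $\Sigma\preceq K^2I$.

The first model is contained in the second with $K=3$.

**Definition 1.** The *sample complexity* $n^*(\delta)$ is the least $n$ for which some estimator satisfies $\mathbb P(\|\widehat\beta-\beta^*\|\le\delta)\ge0.9$ throughout the Gaussian model.

### 2.2. Surrogates for missing covariates

As in [8], we work with unbiased estimates of the pair $(\Sigma,\Sigma\beta^*)$.

**Example 1 (All rows).** The surrogates of [8] are

$$\widehat\Gamma=\frac{Z^TZ-\rho\,\mathrm{diag}(Z^TZ)}{nq^2},\qquad\widehat\gamma=\frac{Z^Ty}{nq}.$$

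The size of $\widehat\gamma-\widehat\Gamma\beta^*$ is governed by the effective variance

$$V=\frac{\sigma^2}{q}+\frac{\rho B^2}{q^2}.$$

**Example 2 (Anchored rows).** Given a vector $b$ and an *anchor set* $T$, define

$$\widehat g_j(T,b)=\frac{1}{nq^{|T\cup\{j\}|}}\sum_{i:\,T\subseteq O_i}z_{ij}\big(y_i-\langle z_i,b_T\rangle\big),\qquad \widehat\gamma(T,b)=\widehat\Gamma b_T+\widehat g(T,b).$$

Put $w=\beta^*-b_T$. For fixed $(T,b)$ the vector $\widehat g(T,b)$ has mean $\Sigma w$, and

$$\widehat\gamma(T,b)-\widehat\Gamma\beta^*=\big(\widehat g(T,b)-\Sigma w\big)-(\widehat\Gamma-\Sigma)w. \tag{2.1}$$

This surrogate uses fewer responses, but its error depends on $\|w\|$ instead of $\|\beta^*\|$.

Fix a target error $\delta$. Put $q_0=q^k$ and $q_r=q^{k-r+1}$ for $r\ge1$, and let

$$W_r=\min\Big\{\frac1{q^2}+\frac V{\delta^2},\ \frac{1+\sigma^2/\delta^2}{q_r}\Big\}.$$

We set $\widetilde\gamma_r(b)=\widehat\gamma(T_r(b),b)$ if the second term in this minimum is at most twice the first. Otherwise we set $\widetilde\gamma_r(b)=\widehat\gamma$.

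### 2.3. Restricted eigenvalue conditions

Let $\alpha_1=1/(2K)$, $\alpha_2=2K^2$, $\kappa=\alpha_2/\alpha_1$ and $D=3+2\lceil4\kappa^2\rceil$. Let $\mathcal C_r$ be the set of vectors with at most $Dr$ nonzero entries outside $S$, and put

$$\|w\|_{(r)}=\sup\{\langle v,w\rangle:v\in\mathcal C_r,\ \|v\|\le1\}.$$

**Definition 2.** A symmetric matrix $\Gamma$ satisfies $\mathrm{RE}(r)$ if $\alpha_1\|v\|^2\le v^T\Gamma v\le\alpha_2\|v\|^2$ for all $v\in\mathcal C_r$.

### 2.4. Gradient descent algorithm

For a set $U$ of size $k$, let $\Pi_{U,r}$ keep the coordinates in $U$ and the $(1+\lceil4\kappa^2\rceil)r$ largest coordinates outside $U$ (all of them, if there are fewer), and set the others to zero. Given a pair $(\Gamma,\gamma)$, consider the iteration

$$b^{t+1}=\Pi_{U,r}\big(b^t-\alpha_2^{-1}(\Gamma b^t-\gamma)\big). \tag{2.2}$$

This is iterative hard thresholding [2] with a partially known support [4].

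**Algorithm 2.1.** Start from $b=0$ and $R=B$. While $R>\delta$, repeat the following steps.

1. Let $U=T_0(b)$, and let $r\le k$ be the largest integer with $\|b-b_{T_r(b)}\|\le R$.
2. Starting from $b$, run $\lceil5\kappa\rceil$ steps of (2.2) with the pair $(\widehat\Gamma,\widetilde\gamma_r(b))$.
3. Keep the $k$ largest entries of the last iterate as the new $b$, and halve $R$.

The output is $\widehat\beta=b$. There are at most $\lceil\log_2(B/\delta)\rceil$ rounds when $\delta<B$, and each costs $O(np)$ operations.

## 3. Main results and consequences

### 3.1. General results

#### 3.1.1. Statistical error

Define

$$\Lambda_1=\log\Big(1+\frac{\delta^2}{V}\Big),\qquad\Lambda_2=\log\Big(1+\frac{q\delta^2}{\sigma^2+\rho\delta^2}\Big),\qquad\Lambda_3=\log\Big(1+\frac{\delta^2}{\sigma^2}\Big).$$

Let $k_r=k$ for $r\ne1$, and let $k_1=\min\{k,\,1+h_1/\log(1/q)\}$. For $0\le r\le k$, put

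$$N_r^{(1)}=k+\frac{h_r}{\Lambda_1},\qquad N_r^{(2)}=\frac1{q^{k-r}}\Big(k+\frac{h_r}{\Lambda_2}\Big),\qquad N_r^{(3)}=\frac1{q^{k}}\Big(k_r+\frac{h_r}{\Lambda_3}\Big).$$

**Theorem 1 (Sample complexity).** *There is a universal constant $c_0>0$ such that, for all $2\le k\le p$, $\rho\in[0,1)$, $\sigma\ge0$ and $0<\delta\le c_0B$,*

$$n^*(\delta)\asymp\max_{0\le r\le k}\ \min\big\{N_r^{(1)},N_r^{(2)},N_r^{(3)}\big\}. \tag{3.1}$$

*Remarks.* (a) The index $r$ counts coefficients that are small and hard to locate. The other $k-r$ are large. The three terms correspond to using all rows, the rows in which the covariates with large coefficients are observed, and the rows in which the whole support is observed.

(b) We have $k_1\asymp k$ unless $q$ is small. For small $q$, the $k-1$ large coefficients can be fitted on rows that are far more numerous than the complete ones. Fewer than $k$ complete rows may then be enough to locate the last coefficient.

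(c) For $\rho=0$, the formula becomes $k+k\log(ep/k)/\log(1+\delta^2/\sigma^2)$. This reflects the ultra-high-dimensional phenomenon described by Verzelen [15].

#### 3.1.2. Guarantees for gradient descent

The estimator behind Theorem 1 searches over supports. The analysis of Algorithm 2.1 starts from a deterministic bound that holds for any pair of surrogates.

**Proposition 1.** *Suppose that $\Gamma$ satisfies $\mathrm{RE}(r)$, that $|U\setminus S|\le r$, and that $b^0$ is supported on $U$. Then the iterates (2.2) satisfy*

$$\|b^t-\beta^*\|\le\Big(1-\frac1{2\kappa}\Big)^t\|b^0-\beta^*\|+\frac3{\alpha_1}\|\gamma-\Gamma\beta^*\|_{(r)}.$$

For $r=k$, the last term is at most $C\sqrt k\,\|\gamma-\Gamma\beta^*\|_\infty$, which is the form of the bound in Theorem 1 of [8]. That case is essentially due to Jain, Tewari and Kar [7]; see also [13]. The improvement below comes from letting $r$ decrease and changing the surrogate as the estimate becomes more accurate.

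**Theorem 2 (Efficient estimation).** *In the sub-Gaussian model, suppose that*

$$n\ge C\left[\frac{h_k}{q^2}+\max_{1\le r\le k}h_r\min\Big\{\frac V{\delta^2},\ \frac{1+\sigma^2/\delta^2}{q^{k-r+1}}\Big\}\right]. \tag{3.2}$$

*Then, with probability at least $1-(k/ep)^3$, Algorithm 2.1 returns a $k$-sparse vector with $\|\widehat\beta-\beta^*\|\le\delta$. In particular, $\|\widehat\beta-\beta^*\|_1\le\sqrt{2k}\,\delta$.*

*Remark.* If column $j$ has its own known missing rate $\rho_j$, the theorem applies with $\rho=\max_j\rho_j$, after deleting further entries at random.

### 3.2. Some consequences

**Corollary 1 (Few rows complete on the support).** *In the sub-Gaussian model, Algorithm 2.1 attains (1.1) for a suitable $\delta$. In the Gaussian model, if $n\le ckq^{-\lfloor k/2\rfloor}$, then for any $\sigma\ge0$ no estimator guarantees squared error $c\min\{B^2,Vh_k/n\}$ with probability $0.9$.*

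The condition on $n$ holds when $n\ge2$ and $\rho k\ge C\log n$. The upper bound needs $n\gtrsim h_k/q^2$, compared with the powers $q^{-4}$ in [8] and $q^{-3}$ in [16].

**Corollary 2 (Many rows complete on the support).** *In the sub-Gaussian model with $\sigma>0$, Algorithm 2.1 attains (1.2) for a suitable $\delta$. If $\sigma=0$, the same sample size suffices for every $\delta>0$.*

For $\rho\le1/k$, the bound (1.2) is the complete-data rate $\sigma^2k\log(ep/k)/n$. For $\rho=1/2$, it is $\sigma^22^k(k+\log p)/n$, in which the usual product $k\log p$ has become a sum.

**Corollary 3 (Optimality of the algorithm).** *Let $\delta\le c_0B$. The right side of (3.2) is at most $Cn^*(\delta)\log(ep/k)$. If also $\delta\le\sigma$, it is at most $Cn^*(\delta)$, and*

$$n^*(\delta)\asymp\frac1{\delta^2}\max_{1\le r\le k}h_r\min\Big\{V,\frac{\sigma^2}{q^{k-r+1}}\Big\}. \tag{3.3}$$

*When $V\ge\sigma^2q^{-k}$, the maximum in (3.3) is of order $\sigma^2q^{-k}h_{r_*}$, so (1.2) is sharp.*

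## 4. Proofs

### 4.1. Auxiliary results

We use three standard facts.

**(F1)** Say that $\xi$ has *type* $(L,f)$ if $\mathbb E|\xi|^j\le j!\,f(L/f)^j$ for all integers $j\ge2$. By Bernstein's inequality [3, Theorem 2.10], the average of $n$ independent copies is then within $CL\big(\sqrt{t/(nf)}+t/(nf)\big)$ of $\mathbb E\xi$, with probability at least $1-2e^{-t}$.

**(F2)** Consider an $m\times d$ matrix with independent rows whose one-dimensional marginals have $\psi_2$-norm at most $C$. Its operator norm is at most $C'(\sqrt m+\sqrt d+t)$ with probability at least $1-2e^{-t^2}$. If its entries are i.i.d. standard Gaussian and $m\le d$, its least singular value is at least $\sqrt d-\sqrt m-t$ with probability at least $1-2e^{-t^2/2}$. See [14].

**(F3)** There is $c_2\in(0,1)$ such that, for $1\le s\le p'$, the set $\{0,\pm s^{-1/2}\}^{p'}$ contains at least $\exp\{c_2s\log(ep'/s)\}$ unit vectors at mutual distance greater than $c_2$. This is the Varshamov–Gilbert bound [11, Lemmas 4.7 and 4.10].

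The following lemmas are proved in the Appendix. The first three concern the sub-Gaussian model.

**Lemma 1.** *For fixed $\beta$, with probability at least $1-e^{-u}$,*

$$\sum_{i\le m}\langle x_i,\beta_{M_i}\rangle^2\le K^2(\rho m+u)\|\beta\|^2.$$

**Lemma 2.** *Let $u\ge1$ and $\bar h_r=h_r+u$. With probability at least $1-Ce^{-u}$, the following hold for all $0\le r\le k$.*

*(a) If $nq^2\ge\bar h_r$, then $\|(\widehat\Gamma-\Sigma)w\|_{(r)}\le C\|w\|\sqrt{\bar h_r/(nq^2)}$ for all $w\in\mathcal C_r$.*

*(b) If $nq_r\ge\bar h_r$, then for all $b$ and all $T$ with $|T|=k-r$ and $|T\setminus S|\le r$, the vector $e=\widehat g(T,b)-\Sigma(\beta^*-b_T)$ satisfies*

$$\|e\|_{(r)}\le C(\sigma+\|\beta^*-b_T\|)\sqrt{\bar h_r/(nq_r)}.$$

*The same statement holds with $\|e_T\|$ in place of $\|e\|_{(r)}$ and $q^{k-r}$ in place of $q_r$.*

*(c) If $nq^2\ge\bar h_r$ and $u\le\rho n$, then $\|\widehat\gamma-\widehat\Gamma\beta^*\|_{(r)}\le C\sqrt{V\bar h_r/n}$.*

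**Lemma 3.** *Let $\zeta=\alpha_1/72$. Suppose that $n\ge2ku$ and $n\ge C\bar h_r\max\{W_r,q^{-2}\}$. On the event of Lemma 2, the matrix $\widehat\Gamma$ satisfies $\mathrm{RE}(r)$, and every $b$ with $|T_r(b)\setminus S|\le r$ satisfies*

$$\|\widetilde\gamma_r(b)-\widehat\Gamma\beta^*\|_{(r)}\le\zeta\big(\delta+\|\beta^*-b_{T_r(b)}\|\big).$$

**Lemma 4.** *Fix a set $T$, and take $m$ independent rows of the Gaussian model with $\sigma>0$, each conditioned on $T\subseteq O_i$. Let $E$ be a subspace of dimension $1\le d\le m/48$, and let $0<\tau\le\tau_0$, where $\tau_0$ is a universal constant. With probability at least $1-\tau^{m/4}$,*

$$\|Xv-Zw+s\varepsilon\|>\tau\sqrt m$$

*for all $v,w\in E$ and $|s|\le1/\sigma$ with $\|v-w\|=1$ and $\|w\|\le1$. If $\tau<\rho$, the claim is restricted to $w=0$.*

We write $N_r=\min_iN_r^{(i)}$ and $N=\max_rN_r$. We repeatedly use the inequalities $\Lambda_2\le\Lambda_3$ and

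$$\frac1x\le\frac1{\log(1+x)}\le1+\frac1x,\qquad 1+\frac V{\delta^2}\ge1+\frac\rho{q^2}\ge\frac3{4q^2}\quad(\delta\le B). \tag{4.1}$$

### 4.2. Proof of Theorem 1: upper bound

The model grows with $\sigma$, and $N$ is continuous at $\sigma=0$, so we may assume $\sigma>0$. We choose large constants $u$, $C_1$, $\Lambda_0$ and $C_*$, in that order, and assume $n\ge C_*N$. In particular $n\ge C_*k$. We work on the event of Lemma 2.

Define the *level* of a $k$-sparse vector $b$ to be $\min\{|T_0(b)\setminus S|,k-1\}$. Write $\Delta=\beta^*-b$, and call $b$ *bad* if $\|\Delta\|>\delta$. For each $r\le k-1$ we construct a test. With probability at least $0.9$, the vector $\beta^*$ will pass all the tests, and no bad vector will pass the test of its own level. The estimator is any $k$-sparse vector that passes all the tests. The conditions are semialgebraic, so the choice can be made measurably.

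Fix $r\le k-1$, and write $T=T_r(b)$ and $\bar b=b-b_T$. If $b$ has level $r$, then

$$|T\setminus S|\le r,\qquad|T_0(b)\setminus S|\le2r,\qquad\|\bar b\|\le\|b_{S^c}\|\le\|\Delta\|. \tag{4.2}$$

Among such $b$, the pair $(T_0(b),T)$ takes at most $e^{Ch_r}$ values. Choose $i$ with $N_r=N_r^{(i)}$.

#### The case $\Lambda_i\le\Lambda_0$

If $\log(1+x)\le\Lambda_0$, then $1/\log(1+x)\ge(1+1/x)/(2\Lambda_0)$. Together with (4.1), this gives $h_rW_r\le C\Lambda_0N_r$ for each value of $i$. Also $W_r\ge q^{-2}$, because $q_r\le q^2$. Hence Lemma 3 applies.

Let $b$ pass if

$$\max_{|J|\le2r}\big\|(\widetilde\gamma_r(b)-\widehat\Gamma b)_{T_0(b)\cup J}\big\|\le\zeta(\delta+\|\bar b\|).$$

By Lemma 3, $\beta^*$ passes. If $b$ has level $r$ and passes, then (4.2) gives

$$\alpha_1\|\Delta\|^2\le\langle\Delta,\widehat\Gamma\beta^*-\widetilde\gamma_r(b)\rangle+\langle\Delta,\widetilde\gamma_r(b)-\widehat\Gamma b\rangle\le\zeta(2\delta+3\|\Delta\|)\|\Delta\|.$$

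Therefore $b$ is not bad.

#### The case $\Lambda_i>\Lambda_0$

In this case $\sigma\le\delta/2$. If $i=2$ and $\rho\le1/(2k)$, then $N_r^{(3)}\le2N_r^{(2)}$, and we use $i=3$ instead. Define a set $A$ and numbers $v(b)$ and $\tau$ as follows.

| $i$ | $A$ | $v(b)$ | $\tau^2$ |
|---|---|---|---|
| 1 | $\emptyset$ | $V$ | $4C_1V/\delta^2$ |
| 2 | $T$ | $\sigma^2+\sqrt\rho\,\lVert\bar b\rVert^2$ | $C_1(\sigma^2/\delta^2+\sqrt\rho)$ |
| 3 | $T_0(b)$ | $\sigma^2$ | $C_1\sigma^2/\delta^2$ |

Let $m=\lceil nq^{|A|}/2\rceil$, and let $I$ consist of the first $m$ rows in which all of $A$ is observed. Let $b$ pass if these rows exist and

$$\|y_I-Z_Ib\|^2\le C_1m\,v(b). \tag{4.3}$$

*The true vector passes.* By Chernoff's bound, the rows exist except with probability $\exp(-nq^{|A|}/8)$. The tests with $i=1$ and $i=3$ do not depend on $r$, and for them (4.3) follows from Markov's inequality. For $i=2$, we have $m\ge C_*k/2$ and $\rho>1/(2k)$. Lemma 1 with confidence parameter $\sqrt\rho\,m$, together with a chi-squared bound for $\varepsilon_I$, bounds the failure probability by $3e^{-cC_*\sqrt k}$. This remains small after summing over $r$.

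*Bad vectors fail.* Suppose first that $i\ne3$ or $k_r\ge k/\Lambda_0$. Then

$$m\ge cC_*(k/\Lambda_0+h_r/\Lambda_i).$$

Suppose that $\beta^*$ and a bad vector $b$ of level $r$ both pass. Then the inequality of Lemma 4, with $E=\mathbb R^{S\cup T_0(b)}$, fails on the rows $I$ at the triple

$$\frac{(0,-\Delta,0)}{\|\Delta\|},\qquad\frac{(\beta^*-b_T,\bar b,1)}{\|\Delta\|},\qquad\frac{(\Delta,0,1)}{\|\Delta\|}$$

for $i=1,2,3$, respectively. In the first two cases $\tau\ge\rho$. In all three, $\log(1/\tau)\ge\Lambda_i/5$. A union bound over $(T_0(b),T)$ shows that this event has probability at most $e^{Ch_r}\tau^{m/4}\le e^{-cC_*h_r}$. The sum over $r$ is small because $h_r\ge k+r$.

#### The remaining case

It remains to treat $i=3$ and $r=1$ with $\Lambda_3>\Lambda_0$ and $k_1<k/\Lambda_0$. Here $k>\Lambda_0$, $\log(1/q)>\Lambda_0$, and

$$m\ge cC_*\big(1+h_1/\log(1/q)+h_1/\Lambda_3\big). \tag{4.4}$$

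In addition to (4.3), we require

$$\|(\widehat\gamma(T,b)-\widehat\Gamma b)_T\|\le q^{1/4}(\delta+\|\bar b\|).$$

We have $\bar h_1/(nq^2)\le\bar h_1/(nq^{k-1})\lesssim q\log(1/q)/C_*\le\sqrt q/C_*$. Hence (2.1) and Lemma 2 give

$$\|(\widehat\gamma(T,b)-\widehat\Gamma\beta^*)_T\|\le q^{1/4}(\delta+\|\beta^*-b_T\|)\qquad\text{whenever }|T\setminus S|\le1.$$

In particular, $\beta^*$ meets the new requirement.

A bad vector of level one that meets it has $\|(\widehat\Gamma\Delta)_T\|\le5q^{1/4}\|\Delta\|$. By Lemma 2(a), it also has $\|(\Sigma\Delta)_T\|\le6q^{1/4}\|\Delta\|$. Write $\Delta=\Delta'+\Delta''$, where $\Delta''=\Sigma_{TT}^{-1}(\Sigma\Delta)_T$ is supported on $T$. Then $\|\Delta''\|\le12q^{1/4}\|\Delta\|\le\|\Delta\|/2$, and $\Delta'$ lies in the two-dimensional space

$$E=\{v\in\mathbb R^{S\cup T_0(b)}:(\Sigma v)_T=0\}.$$

Since $k\le m\log(1/q)$, fact (F2) bounds the operator norm of $X_{I,T}$ by $q^{-1/8}\sqrt m$, except with probability $e^{-cmq^{-1/4}}\le e^{-cC_*h_1}$. Then (4.3) implies

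$$\|X_I\Delta'+\varepsilon_I\|\le\tau'\sqrt m\,\|\Delta'\|,\qquad\tau'=2\sqrt{C_1}\,\sigma/\delta+24q^{1/8}.$$

By (4.4), $m\log(1/\tau')\ge cC_*h_1$. Lemma 4 with $d=2$, and a union bound over $(T_0(b),T)$, complete the proof. ∎

### 4.3. Proof of Theorem 1: lower bound

#### Reductions

Let $\bar k$ be a large universal constant, fixed below. It suffices to prove $n^*(\delta)\gtrsim N_r$ for $r\le\lceil k/2\rceil$ in the following situations:

- $k\le\bar k$ and $r\ge1$;
- $k>\bar k$, and either $r=0$ or $h_r>3k$.

Indeed, $N_r\le2N_{\lceil k/2\rceil}$ for larger $r$. Next, $N_0=\min\{N_0^{(1)},N_0^{(3)}\}$, so $h_r\le3k$ implies $N_r\le3N_0$. Finally, $N_0\lesssim N_1$ for $k\le\bar k$. To see this, note that $N_0^{(1)}\le N_1^{(1)}$ and $N_0^{(3)}\le\bar kN_1^{(3)}$, while (4.1) gives $N_0^{(3)}\le kq^{-k}(2+\sigma^2/\delta^2)\le2N_1^{(2)}$.

Fix such an $r$. Rescale so that $B=2$, and put $\eta=2\delta/c_2$. Suppose that an estimator succeeds with $n\le c_*N_r$ rows, where $c_*$ is small. We derive a contradiction from the following form of Fano's inequality. If $|\mathcal P|\ge2$ and an event $\mathcal A$ satisfies $P(\mathcal A)\ge0.85$ and $P'(\mathcal A)\le|\mathcal P|^{-1/2}$, then

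$$\mathrm{KL}(P\|P')\ge c\log|\mathcal P|. \tag{4.5}$$

This holds by data processing, since the divergence of $\mathrm{Bernoulli}(0.85)$ from $\mathrm{Bernoulli}(x)$ is at least $c\log(1/x)$ for $x\le2^{-1/2}$.

#### Two simple cases

First, $n>k/2$. Otherwise, take $\Sigma=I$ and zero noise, reveal $X$, and draw $\beta^*$ uniformly from the sphere of radius $B$ in $\mathbb R^k$. Changing the sign of the component of $\beta^*$ in $\mathbb R^k\cap\ker X$ preserves both the prior and the data. With probability at least $1/2$, this moves $\beta^*$ by at least $\sqrt2B$. Every estimator then fails with probability at least $1/4$.

Since $k/2<n\le c_*N_r^{(1)}$, we obtain

$$n\Lambda_1\le2c_*h_r. \tag{4.6}$$

Second, suppose that $\sigma^2/q\ge\rho B^2/q^2$. Take $\Sigma=I$ and noise variance $\sigma^2$. Draw $\beta^*$ uniformly from $\eta$ times the packing in (F3) with $(s,p')=(k,p)$. Under $P'$, let the responses be $N(0,\sigma^2+\eta^2)$ and independent of everything else. The divergence per row is

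$$\tfrac12\mathbb E\log\Big(1+\frac{\|\beta^*_O\|^2}{\sigma^2+\|\beta^*_M\|^2}\Big)\le\tfrac12\log\Big(1+\frac{q\eta^2}{\sigma^2}\Big)\lesssim\Lambda_1.$$

Applying (4.5) to the event that $\beta^*$ is identified contradicts (4.6).

From now on we may therefore assume

$$\rho>0,\qquad\Lambda_1\ge\log\big(1+q^2\delta^2/(8\rho)\big). \tag{4.7}$$

#### Construction of the prior

Let $t=k-r\ge1$ and $T=\{1,\dots,t\}$. Consider the inequalities

$$\text{(i)}\quad nq^t\Lambda_2\le2c_*h_r,\qquad\qquad\text{(ii)}\quad nq^k\Lambda_3\le2c_*h_r.$$

If (i) fails, then $n\le c_*N_r^{(2)}$ forces $nq^t\le2c_*k$ and $\Lambda_2>1$. If (ii) fails, then likewise $nq^k\le2c_*k_r$ and $\Lambda_3>1$. In either case $\sigma<\delta$. Put $\lambda=1$ if $r=0$ or (i) fails, and $\lambda=q$ otherwise.

The regression vector will be $\beta^*=a+\vartheta+\nu$. Here $a$ is large and fixed, $\vartheta$ is the part to be identified, and $\nu$ is a continuous perturbation. The role of $\nu$ is to prevent a few nearly noiseless rows from revealing $\vartheta$.

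Suppose first that $k>\bar k$. Split $T$ into sets $T'$ and $T''$ of sizes $\lceil t/2\rceil$ and $\lfloor t/2\rfloor\ge k/5$. Let $a'$ and $a''$ be the unit vectors with constant positive entries on these sets, and put $a=a'+a''$. Set $c_3=c_2/320$ and $d=\lfloor c_3k\rfloor$, and choose $\bar k$ so that $d\ge200$. By *placing a vector $v$ in $T''$* we mean writing $(v,-v)/\sqrt2$ on fixed, previously unused coordinates of $T''$.

- Draw $w$ uniformly from $([-2,-1]\cup[1,2])^d$. Obtain $\nu$ by placing $\widetilde\nu=\sqrt\lambda\,\eta\,w/\|w\|$ in $T''$.
- If $r\ge1$, let $\mathcal P$ be $\eta$ times the packing in (F3) with $(s,p')=(r,p-t)$, supported outside $T$.
- If $r=0$, let $\mathcal P$ be $\eta$ times the packing with $s=p'=\lfloor k/20\rfloor$, placed in $T''$.

If $k\le\bar k$, take $T'=T$, $a''=\nu=0$ and $d=0$, and use the same $\mathcal P$ as for $r\ge1$ above.

Draw $\vartheta$ uniformly from $\mathcal P$, independently of $\nu$. Let $H$ be its support outside $T$, so that $|H|=r$. For $r\ge1$, we have $r\log(e(p-t)/r)\ge r\log(ep/k)\ge\max\{1,h_r-2k\}$. Hence

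$$\log|\mathcal P|\gtrsim h_r\quad\text{always},\qquad\log|\mathcal P|\ge8c_3h_r\quad\text{if }k>\bar k. \tag{4.8}$$

The vector $\theta=\vartheta+\nu$ vanishes on $T'$ and is orthogonal to $a''$. Its squared norm is nonrandom and at most $2\eta^2$. For small $c_0$, it satisfies $|\theta_j|\le C\eta a_j\le a_j/4$ on $T''$.

Generate each row from independent $g\sim N(0,I_p)$ and $\varepsilon\sim N(0,\sigma^2)$ by

$$x=g-a'\langle\theta,g\rangle,\qquad y=\langle a,g\rangle+\varepsilon.$$

Then $y=\langle x,a+\theta\rangle+\varepsilon$. For small $c_0$, this law belongs to the Gaussian model.

#### Divergence of one row

Fix $\theta$ and the observed set $O$, and put $\mu=\|a'_O\|$. If $\mu=0$, the law of the row does not depend on $\theta$, and the row contributes nothing below. Otherwise, let $F$ consist of $y$, of $x_{O\setminus T'}$, and of the component of $x_{O\cap T'}$ orthogonal to $a'_O$. As a function of $(g,\varepsilon)$, the vector $F$ does not involve $\theta$.

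Put $\widetilde y=y-\langle z,a''\rangle$, which has variance $\omega=1+\|a''_M\|^2+\sigma^2$. The observed row is equivalent to the pair $(F,\xi)$, where

$$\xi=\frac{\langle z,a'\rangle}\mu-\frac{\mu\widetilde y}\omega=\Big(\frac{\langle g_O,a'\rangle}\mu-\frac{\mu\widetilde y}\omega\Big)-\mu\langle\theta,g\rangle.$$

The term in parentheses is independent of $F$ and has variance

$$s_0^2=1-\frac{\mu^2}\omega=\frac{\|a_M\|^2+\sigma^2}\omega\ge\frac{\|a_M\|^2}2.$$

Put $\psi=\langle\theta_M,a''\rangle=-\langle\theta_O,a''\rangle$ and $\bar s^2=s_0^2+\mu^2\|\theta\|^2$. Since $\mathrm{Cov}(\widetilde y,\langle\theta,g\rangle)=\psi$, we have

$$\mathbb E[\xi\mid F]=-\mu\Big(\langle\theta_O,g\rangle+\frac{\psi\widetilde y}\omega\Big),\qquad\mathrm{Var}\,\xi=\bar s^2+\frac{2\mu^2\psi}\omega,$$

$$\mathrm{Var}(\xi\mid F)=s_0^2+\mu^2\Big(\|\theta_M\|^2+\frac{2\psi-\psi^2}\omega\Big)\ge\frac{s_0^2}2.$$

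The last inequality uses $\psi^2\le\|\theta_M\|^2$ and $|\psi|\le\|a''_M\|^2/4$.

The *reference law* makes $\xi\sim N(0,\bar s^2)$ independent of $F$. It does not depend on $\theta$. Let $\chi=2\mu^2\psi/(\omega\bar s^2)$, so that $|\chi|\le1/2$. Twice the divergence of the row from the reference law is

$$\log\frac{\mathrm{Var}\,\xi}{\mathrm{Var}(\xi\mid F)}+\chi-\log(1+\chi)\le\log\Big(1+\frac{2\mu^2\|\theta_O\|^2}{\mathrm{Var}(\xi\mid F)}\Big)+\chi^2, \tag{4.9}$$

where we used $\psi^2\le\|\theta_O\|^2$.

We now average over $O$. We have $|\psi|\lesssim\eta\min\{\|a''_M\|^2,\|a''_O\|^2\}\lesssim\eta\|a''_M\|^2\|a''_O\|^2$. Hence $|\chi|\lesssim\eta\mu^2\|a''_O\|^2$, and $\mathbb E\chi^2\lesssim q^2\eta^2\lesssim\Lambda_1$ by (4.7).

For the logarithm in (4.9), we use Jensen's inequality and the bound

$$\mathbb E\frac{\mathbf 1\{L\ge1\}}L\le\mathbb E\frac2{L+1}\le\frac2{(l+1)\rho}\qquad\text{for }L\sim\mathrm{Bin}(l,\rho). \tag{4.10}$$

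*Rows with $T\not\subseteq O$.* Here $\mathrm{Var}(\xi\mid F)\ge L/(4t)$, where $L=|M\cap T|$. Expand $\mu^2\|\theta_O\|^2$ as a sum over pairs of distinct coordinates. Each pair is observed with probability $q^2$, and given this, $L$ is binomial with at least $\max\{t-2,0\}$ trials. By (4.10),

$$\mathbb E\Big[\mu^2\|\theta_O\|^2\,\frac tL\,\mathbf 1\{L\ge1\}\Big]\le\frac{4q^2\|\theta\|^2}\rho.$$

By (4.7), these rows contribute at most $C\Lambda_1$.

On all other rows, $\mu=1$, $\psi=0$ and $\mathrm{Var}(\xi\mid F)=\sigma^2/(1+\sigma^2)+\|\theta_M\|^2$. If $\sigma\ge1$, they contribute at most $4\mathbb E\mu^2\|\theta_O\|^2\lesssim\Lambda_1$. If $\sigma<1$, we distinguish two kinds.

*Rows with $T\subseteq O$ and $H\not\subseteq O$.* We need these only when $\lambda=q$, in which case $\|\nu\|^2\le q\eta^2$. Put $L=|M\cap H|$. Then (4.10) gives

$$\mathbb E\Big[\frac{\|\theta_O\|^2\mathbf 1\{L\ge1\}}{\sigma^2+\eta^2L/r}\ \Big|\ T\subseteq O\Big]\le\min\Big\{\frac{2q\eta^2}{\sigma^2},\frac{4q}\rho\Big\}.$$

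These rows contribute at most $Cq^t\Lambda_2$.

*Rows with $T\cup H\subseteq O$.* These contribute at most $Cq^k\Lambda_3$.

#### Exceptional rows

If (i) fails, call a row *exceptional* when $T\subseteq O$. If (i) holds and (ii) fails, call it exceptional when $T\cup H\subseteq O$. If both hold, no row is exceptional.

Let $P$ be the joint law of $(\vartheta,\nu)$ and the data. Obtain $P'$ from $P$ by giving $\xi_i$ its reference law on every nonexceptional row. The preceding bounds and (4.6) give

$$\mathrm{KL}(P\|P')\le Cc_*h_r. \tag{4.11}$$

Let $Q$ use the reference law on all rows. Under $Q$, the data are independent of $\vartheta$.

Let $m$ be the number of exceptional rows, so that $\mathbb Em\le2c_*k$, and let $\Xi\in\mathbb R^m$ collect their values $\xi_i$. On these rows the coordinates carrying $\nu$ are observed. Hence $(\langle\nu,g_i\rangle)_i=\Phi\widetilde\nu$ for an observed $m\times d$ standard Gaussian matrix $\Phi$. These rows also share one value of $\bar s^2$, which is at most $3\eta^2$.

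Let $\mathcal G$ be the event that either $m=0$ or

$$m\le d/16,\qquad\|\Xi\|^2\le d\bar s^2,\qquad s_{\min}(\Phi)\ge\sqrt d/2,\qquad m\log(1/\lambda)\le c_3h_r.$$

We claim that $P(\mathcal G)\ge0.95$ for small $c_*$. If $k\le\bar k$, then $P(m\ge1)\le2c_*\bar k$, which suffices. Otherwise, Markov's inequality handles the first two conditions and (F2) handles the third. The fourth needs proof only when $r\ge1$, (i) holds and (ii) fails.

- If $r\ge2$, then $\sigma<\delta$ gives $\Lambda_2\ge q/3$, so (i) yields $\mathbb Em\le6c_*qh_r$. Markov's inequality applies because $q\log(1/q)\le1$.
- If $r=1$, then $\mathbb Em\le2c_*(1+h_1/\log(1/q))$. A failure requires $m\ge\max\{1,c_3h_1/\log(1/q)\}$, which has probability at most $4c_*/c_3$.

This proves the claim.

We next compare $P'$ and $Q$ on $\mathcal G$, after integrating out $\nu$. If $m=0$, the likelihood ratio is one. Otherwise, condition on $\vartheta$, the observed sets and all the $F_i$, which are jointly independent of $\nu$. Under $P'$, the vector $\Xi$ is $-\Phi\widetilde\nu$ plus a term independent of $\widetilde\nu$. Its density is therefore at most the supremum of the density of $\Phi\widetilde\nu$.

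The density of $w$ is at most $10^d$ times the standard Gaussian density. Hence the law of $w/\|w\|$ is at most $10^d$ times the uniform law on the sphere. For $m\le d-2$, an $m$-dimensional projection of the uniform law has density at most

$$\frac{\Gamma(d/2)}{\pi^{m/2}\,\Gamma((d-m)/2)}\le\Big(\frac d{2\pi}\Big)^{m/2}.$$

On $\mathcal G$, the density of $\Xi$ is thus at most $10^d\big(4/(2\pi\lambda\eta^2)\big)^{m/2}$ under $P'$, and at least $(6\pi\eta^2)^{-m/2}e^{-d/2}$ under $Q$. By (4.8), the likelihood ratio is at most

$$10^de^{d/2}(12/\lambda)^{m/2}\le e^{4c_3h_r}\le|\mathcal P|^{1/2}.$$

An estimate within $\delta$ of $\beta^*$ identifies $\vartheta$, by taking the nearest point of $a+\mathcal P$ on the coordinates not carrying $\nu$. Let $\mathcal A$ be the event that this identification is correct and $\mathcal G$ occurs. Then $P(\mathcal A)\ge0.85$, while $P'(\mathcal A)\le|\mathcal P|^{1/2}Q(\mathcal A)\le|\mathcal P|^{-1/2}$. For small $c_*$, the bounds (4.5), (4.8) and (4.11) are contradictory. ∎

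### 4.4. Proofs of Proposition 1 and Theorem 2

*Proof of Proposition 1.* Let $L_t$ be the set of coordinates kept at step $t$, with $L_0=U$. The set $J=S\cup L_t\cup L_{t+1}$ has at most $Dr$ elements outside $S$. Let $v$ be the restriction of $b^t-\alpha_2^{-1}(\Gamma b^t-\gamma)$ to $J$. By $\mathrm{RE}(r)$,

$$\|v-\beta^*\|\le(1-1/\kappa)\|b^t-\beta^*\|+\alpha_2^{-1}\|\gamma-\Gamma\beta^*\|_{(r)}.$$

The set $A=S\setminus L_{t+1}$ has at most $r$ elements. If it is nonempty, at least $4\kappa^2r$ kept coordinates lie outside $S\cup U$, and each is at least as large in absolute value as every entry of $v_A$. Thus $\|v_A\|\le\|v-\beta^*\|/(2\kappa)$. Since $b^{t+1}-\beta^*=(v-\beta^*)_{L_{t+1}\cup A}-v_A$, we obtain

$$\|b^{t+1}-\beta^*\|\le\Big(1-\frac1{2\kappa}\Big)\|b^t-\beta^*\|+\frac3{2\alpha_2}\|\gamma-\Gamma\beta^*\|_{(r)}.$$

Summing the geometric series proves the claim. ∎

*Proof of Theorem 2.* Take $u=C\log(ep/k)$, so that the event of Lemma 2 has the required probability. We have $\bar h_r\lesssim h_{\max\{r,1\}}$ and $W_0=W_1$. Hence (3.2) makes Lemma 3 applicable for every $r$.

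We show by induction that $\|b-\beta^*\|\le R$ at the start of each round. Let $l=|U\setminus S|$. The $l$ smallest entries of $b$ in $U$ have norm at most $\|b_{S^c}\|\le R$. The choice of $r$ therefore gives $r\ge l$, so both $|U\setminus S|$ and $|T_r(b)\setminus S|$ are at most $r$. Moreover, $\|\beta^*-b_{T_r(b)}\|\le2R$.

Lemma 3 now gives $\|\widetilde\gamma_r(b)-\widehat\Gamma\beta^*\|_{(r)}\le3\zeta R$. By Proposition 1, the last iterate is within $R/8+9\zeta R/\alpha_1=R/4$ of $\beta^*$. Passing to its best $k$-sparse approximation at most doubles this distance, which completes the induction. ∎

### 4.5. Proofs of the corollaries

*Corollary 1.* For the upper bound, apply Theorem 2 with $\delta^2=CVh_k/n$. For the lower bound, take $r=\lceil k/2\rceil$ in Theorem 1. By (4.1), $N_r\ge\frac12\min\{Vh_k/\delta^2,\ kq^{-\lfloor k/2\rfloor}\}$, and the claim follows. If $V=0$, both statements are read with an arbitrarily small $\delta>0$. ∎

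*Corollary 2.* For $r>r_*$, we have $h_r\le\rho r\,h_{r_*}$ and $\rho rq^{r-1}\le1$. Hence

$$h_rq^{r-1}\le h_{r_*}\qquad\text{for all }1\le r\le k. \tag{4.12}$$

Taking $r=k-1$ shows that $h_k/q^2\le2q^{-k}h_{r_*}$. The bracket in (3.2) is therefore at most $q^{-k}h_{r_*}(3+\sigma^2/\delta^2)$, and Theorem 2 applies. ∎

*Corollary 3.* The bracket in (3.2) is at most $2h_kW_0$, while (4.1) gives $N_0\gtrsim kW_0$. This proves the first claim.

By (4.1), $N$ is at least the right side of (3.3). If $\delta\le\sigma$, then $1+\sigma^2/\delta^2\le2\sigma^2/\delta^2$ and $V\ge\delta^2/q^2$. The term $r=k-1$ of (3.3) is then at least $h_k/(2q^2)$. So the bracket in (3.2) is at most four times the right side of (3.3), and Theorems 1 and 2 give the second claim.

Finally, (4.12) is attained up to a factor of four, at $r=r_*$ if $\rho\le1/2$ and at $r=1$ otherwise. ∎

## 5. Discussion

We have determined the sample complexity of sparse Gaussian regression with independently missing covariates and unknown covariance. The surrogates of Loh and Wainwright give the optimal rate when rows that are complete on a large part of the support are rare. When such rows are plentiful and the signal is strong, anchored surrogates remove the dependence on the signal strength.

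Some questions remain. For $\delta>\sigma$, our guarantee for the efficient algorithm can exceed $n^*(\delta)$ by a factor of $\log(ep/k)$. The same gap is present for complete noiseless data. Our procedures use $k$, $\rho$, $\sigma$ and $B$, and we have not studied adaptation to them. Nor have we sharpened the results of [8] for additive noise or dependent rows.

## Appendix: Proofs of the lemmas

**Proof of Lemma 1.** Let $\|\beta\|=1$. Given $M$, Jensen's inequality gives

$$\mathbb E\exp(\langle x,\beta_M\rangle^2/K^2)\le2^{\|\beta_M\|^2}\le1+\|\beta_M\|^2.$$

The unconditional expectation is therefore at most $e^\rho$, and Chernoff's bound gives the claim. ∎

**Proof of Lemma 2.** The set $\mathcal C_r$ is a union of at most $e^{Ch_r}$ subspaces of dimension at most $k+Dr$, and there are at most $e^{Ch_r}$ admissible sets $T$. Each quantity to be bounded is the supremum of a linear form, a bilinear form, or a sum of the two, over these subspaces. Passing to $1/4$-nets, it suffices to treat fixed $T$ and fixed unit vectors $v,w$, with failure probability $Ce^{-t}$ for $t=C\bar h_r$. The resulting probabilities $Ce^{-h_r-u}$ sum to at most $Ce^{-u}$.

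Throughout we use the bound $\mathbb E|\langle x,v\rangle\langle x,w\rangle|^j\le j!\,(C\|v\|\|w\|)^j$, conditionally on $O$.

(a) Let $A$ be a uniformly random subset of $\{1,\dots,p\}$. By the usual decoupling identity, one row contributes to $v^T\widehat\Gamma w$ the variable

$$\frac4{q^2}\,\mathbb E_A\big[\langle z,v_A\rangle\langle z,w_{A^c}\rangle\big]+\frac1q\sum_lv_lw_lz_l^2.$$

For fixed $A$, the sets $O\cap A$ and $O\setminus A$ are independent. For $j\ge2$ it follows that

$$\mathbb E|\langle z,v_A\rangle\langle z,w_{A^c}\rangle|^j\le j!\,C^j\,\mathbb E\|v_{O\cap A}\|^2\,\mathbb E\|w_{O\setminus A}\|^2\le j!\,C^jq^2.$$

By Jensen's inequality, the first term has type $(C,q^2)$. Since $\sum_l|v_lw_l|\le1$, the second has type $(C,q)$, and hence also type $(C,q^2)$. Now apply (F1).

(b) With $w=\beta^*-b_T\in\mathcal C_r$, one row contributes to $\langle v,\widehat g(T,b)\rangle$ the variable

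$$q^{-|T|}\mathbf 1\{T\subseteq O\}\big(\langle x,v_T\rangle+q^{-1}\langle z,v_{T^c}\rangle\big)\big(\langle x,w\rangle+\varepsilon\big).$$

We treat $\langle x,w\rangle$ and $\varepsilon$ separately, with $L=C\|w\|$ and $L=C\sigma$, respectively. The part containing $v_T$ has type $(L,q^{|T|})$, and the part containing $v_{T^c}$ has type $(L,q^{|T|+1})$. The second part is absent when $v$ is supported on $T$, which is always so for $r=0$. Both claims follow from (F1).

(c) One row contributes to $\langle v,\widehat\gamma-\widehat\Gamma\beta^*\rangle$ the sum of $q^{-1}\langle z,v\rangle\varepsilon$, which has type $(C\sigma,q)$, and a centered term linear in $\beta^*$. By the calculations above, the latter has type $(CB,q^2)$. This suffices when $\rho\ge1/2$.

Let $\rho<1/2$, and put $G=\langle z,v\rangle$ and $\xi=\langle x,\beta^*_M\rangle$. The term linear in $\beta^*$ equals

$$q^{-2}\Big[G\xi+\rho\Big(\sum_lv_l\beta^*_lz_l^2-G\langle x,\beta^*\rangle\Big)\Big].$$

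Its second part has type $(C\rho B,1)$, so only $G\xi$ remains. For all real $s$ and $G$,

$$e^{sG-K^2s^2}\le1+sG+Cs^2e^{G^2/(4K^2)}.$$

This follows from Taylor's formula when $|s|\le1$, and from $sG-K^2s^2\le G^2/(4K^2)$ when $|s|>1$. The Cauchy–Schwarz inequality, applied given $M$, yields $\mathbb E\xi^2e^{G^2/(4K^2)}\le C\rho B^2$. Taking $s=\lambda\xi$, we obtain for every real $\lambda$

$$\mathbb E\exp(\lambda G\xi-K^2\lambda^2\xi^2)\le\exp(\lambda\,\mathbb EG\xi+C\lambda^2\rho B^2).$$

Hence, for fixed $\lambda>0$ and with probability at least $1-2e^{-t}$,

$$\Big|\sum_i(G_i\xi_i-\mathbb EG\xi)\Big|\le C\lambda\Big(\sum_i\xi_i^2+n\rho B^2\Big)+\frac t\lambda.$$

By Lemma 1 and $u\le\rho n$, we have $\sum_i\xi_i^2\le Cn\rho B^2$ outside an event of probability $e^{-u}$. This event does not depend on $v$ or $r$. Choosing $\lambda=\sqrt{t/(n\rho B^2)}$ completes the proof. ∎

**Proof of Lemma 3.** Lemma 2(a) gives $\mathrm{RE}(r)$. If the anchored surrogate is selected, then $(1+\sigma^2/\delta^2)/q_r\le2W_r$. So $\sqrt{\bar h_r/(nq_r)}$ is at most a small multiple of $\delta/\sqrt{\delta^2+\sigma^2}$, and the claim follows from (2.1) and parts (a) and (b) of Lemma 2.

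Otherwise $W_r=q^{-2}+V/\delta^2$. In this case $\rho>1/(2k)$, because $\rho\le1/(2k)$ implies $q_r\ge1/2$, which selects the anchored surrogate. Thus $u\le\rho n$, and Lemma 2(c) applies. ∎

**Proof of Lemma 4.** Fix an admissible triple $(v,w,s)$. Given $O_i$, the $i$th entry of $Xv-Zw+s\varepsilon$ is Gaussian with variance at least $\frac12\|v-w_{O_i}\|^2$. If $w=0$, this bound equals $1/2$. Otherwise it is at least $\frac12\|(v-w)_{O_i}\|^2$, which by Markov's inequality is at least $1/4$ except with probability $2\rho\le2\tau$. So each entry lies in $[-3\tau,3\tau]$ with probability at most $C\tau$.

If the norm is at most $2\tau\sqrt m$, at least half of the entries lie in this interval. This has probability at most $2^m(C\tau)^{m/2}$.

The admissible points $(v,w,s\sigma)$ lie in a ball of radius three and dimension at most $3d$. They have a $\tau^2$-net of size at most $(9/\tau^2)^{3d}$. Since $6d\le m/8$, the norm exceeds $2\tau\sqrt m$ on the whole net, except with probability $C^m\tau^{3m/8}$.

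By (F2), the linear map $(v,w,s\sigma)\mapsto Xv-Zw+s\varepsilon$ has operator norm at most $\sqrt m/\tau$, except with probability $2e^{-cm/\tau^2}$. Moving from a net point to any admissible point then changes the norm by at most $\tau\sqrt m$. For small $\tau_0$, the two failure probabilities sum to at most $\tau^{m/4}$. ∎
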